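\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{cor}[teo]{\sc Corollary}
\newtheorem{lemma}[teo]{\sc Lemma}
\newtheorem{proposition}[teo]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{\sc Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\title[Large deviations in the quartic two-matrix model]{On the Nikishin structure of Pearcey weights and large deviations in the quartic two-matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hermitian two-matrix model with an even quartic potential $W$ and an even continuous potential $V$. For every matrix size, its Pearcey weights give rise to two Nikishin systems, each generated by three measures with unbounded supports, the second of them discrete. Consequently, the singular values of the first matrix are a marginal of a Coulomb gas with three species and positive weights. We prove that this gas obeys a large deviation principle whose good rate function is the constrained vector energy of Duits, Kuijlaars and Mo, on symmetric measures. This answers a question of these authors and of Hardy and Kuijlaars. We also evaluate the free energy of the quartic matrix integral with a symmetric source, and show that the symmetry restriction cannot be removed.

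Bibliography: 17 titles.
\end{abstract}

\medskip

{\it A.M.S. Subject Classification.} Primary: 60B20, 60F10; Secondary: 31A15, 42C05.

\section{Introduction}

The Hermitian two-matrix model originates in the work of C.~Itzykson and J.-B.~Zuber \cite{IZ} and of M.~L.~Mehta \cite{Me}. It is the probability distribution
\begin{equation}\label{model}
\frac1{Z_n}\exp\bigl(-n\Tr(V(M_1)+W(M_2)-M_1M_2)\bigr)\,dM_1\,dM_2
\end{equation}
on pairs of Hermitian $n\times n$ matrices. A coupling constant in front of $M_1M_2$ can be absorbed by rescaling $M_1$. Throughout the paper $V$ is even and
\[
W(\xi)=\xi^4/4+\alpha\xi^2/2,\qquad \alpha\in\R .
\]
Put $D=n^{-1}\,d/dz$, where $z$ is the argument of the function at hand, and write $\Delta$ for the Vandermonde determinant. By the Harish-Chandra--Itzykson--Zuber formula, the eigenvalues $x_1,\dots,x_n$ of $M_1$ have density proportional to
\begin{equation}\label{dens}
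\Delta(x)\det\bigl[D^{k-1}P(x_i)\bigr]_{i,k=1}^n\prod_ie^{-nV(x_i)},\qquad P(x)=\int_\R e^{-n(W(\xi)-x\xi)}d\xi .
\end{equation}
The average characteristic polynomial is therefore multiple orthogonal with respect to three weights built from the Pearcey integral $P$, see \cite{KM}. We denote by $L_n$ the empirical measure $n^{-1}\sum\delta_{x_i}$.

M.~Duits and A.~B.~J.~Kuijlaars \cite{DK} for $\alpha=0$, and the same authors with M.~Y.~Mo \cite{DKM} for all $\alpha$, described the limit of $L_n$ by a vector equilibrium problem (see also \cite{DGK}). Its data are the following. Set
\[
V_1(x)=V(x)+\min_{\xi\in\R}\,(W(\xi)-x\xi).
\]
Let $x^*=2(-\alpha/3)^{3/2}$ if $\alpha<0$ and $x^*=0$ otherwise. For $|x|<x^*$ the function $W(\xi)-x\xi$ has a global minimum at a point $s_1$, another local minimum at $s_2$ and a local maximum at $s_3$. Let $V_3(x)$ be its value at $s_3$ minus its value at $s_2$, and let $V_3(x)=0$ for $|x|\ge x^*$.

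For $\Re z>0$ the equation $s^3+\alpha s=z$ has no root on $i\R$. Hence, as for large positive $z$, it has exactly one root $s(z)$ with positive real part. This function extends continuously to $i\R$. Let $\sigma_2$ be the measure on $i\R$ with density $\pi^{-1}\Re s$.

With $I(\mu,\nu)=\iint\log|x-y|^{-1}d\mu\,d\nu$ and $I(\nu)=I(\nu,\nu)$, the problem is to minimize
\begin{equation}\label{E}
E(\vec\nu)=\sum_{j=1}^3I(\nu_j)-\sum_{j=1}^2I(\nu_j,\nu_{j+1})+\int V_1\,d\nu_1+\int V_3\,d\nu_3 .
\end{equation}
Here $\nu_1,\nu_2,\nu_3$ are measures on $\R$, $i\R$, $\R$ with absolutely convergent energy integrals, their masses are
\[
\mathfrak m=(\mathfrak m_1,\mathfrak m_2,\mathfrak m_3)=(1,2/3,1/3),
\]
and $\nu_2\le\sigma_2$. For a polynomial $V$ there is a unique minimizer $(\mu_1,\mu_2,\mu_3)$, and its components are symmetric about the origin \cite[Theorem 1.1]{DKM}. If in addition the minimizer is regular, a $4\times4$ Riemann--Hilbert analysis shows that $\mathbb EL_n\to\mu_1$ as $n\to\infty$ through multiples of three \cite[Theorem 1.4]{DKM}.

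In the one-matrix model the equilibrium problem has a probabilistic explanation. By a theorem of G.~Ben Arous and A.~Guionnet \cite{BAG}, the energy is the rate function of a large deviation principle. For \eqref{model}, Guionnet \cite{Gu} obtained a variational description of a different kind, based on the asymptotics of spherical integrals \cite{GZ} and involving a path of measures. In \cite[Section 1.6]{DKM} it is asked how the two descriptions are related, and whether \eqref{E} is the good rate function of a large deviation principle. A.~Hardy and Kuijlaars \cite{HK2} proved a principle of this type for a non-centered Wishart matrix, by means of a Coulomb gas with two species. They list the two-matrix model as an open problem in their Section 1.5. The difficulty is that \eqref{dens} shows no particles behind $\nu_2$ and $\nu_3$.

We answer these questions using the idea of A.~I.~Aptekarev, G.~L\'opez Lagomasino and A.~Mart\'inez-Finkelshtein \cite{ALM}. They regard a meromorphic quotient of two entire weights as the Cauchy transform of a discrete measure on a half-line. The weights then form a system of the kind introduced by E.~M.~Nikishin \cite{Ni}. As in the scalar theory of E.~A.~Rakhmanov \cite{Ra}, the mass points of the discrete generator become an upper constraint in the equilibrium problem.

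With three weights one further step is required. There are two discrete measures, and the quotient of their masses has to be interpolated by another Cauchy transform. We show that the solution of the adjoint Pearcey equation that decays along $\R_+$ provides this interpolation exactly, for every $n$ and $\alpha$.

Section 2 contains the statements. The Pearcey weights are studied in Section 3 and the energy functional in Section 4. The three theorems are proved in Sections 5--7.

\section{Statement of the main results}

We assume that $V$ is even and continuous, that
\begin{equation}\label{growth}
\liminf_{x\to+\infty}V_1(x)/\log x>4/3,
\end{equation}
and that $n$ is large. Every non-constant even polynomial with positive leading coefficient satisfies \eqref{growth}.

Let $\Gamma$ consist of the rays $1+e^{\pm i\pi/4}\R_+$, oriented upwards. Define
\[
p(t)=P(it),\qquad q(t)=\frac1i\int_\Gamma e^{n(v^4/4-\alpha v^2/2-tv)}dv,\qquad u=-\frac{Dq}q,\qquad w=\frac{D^2q}q .
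\]
Fix a parity $\ep\in\{0,1\}$. Let $t_1<t_2<\cdots$ be the positive zeros of $D^\ep p$, and put
\[
h(t)=t/u(t)\quad\text{if }\ep=0,\qquad h(t)=w(t)-\alpha\quad\text{if }\ep=1 .
\]
The generating measures, all on $(0,\infty)$, are
\begin{equation}\label{rho}
\begin{gathered}
d\rho_1(x)=x^\ep D^\ep P(x)\,e^{-nV(x)}dx,\\
\rho_2=\frac2n\sum_{k\ge1}\frac{t_k^2}{h(t_k)}\,\delta_{t_k},\qquad d\rho_3(y)=\frac2\pi\,y\Im h(iy)\,dy .
\end{gathered}
\end{equation}
Let $m=\lceil n/2\rceil$ if $\ep=0$ and $m=\lfloor n/2\rfloor$ if $\ep=1$. Set
\[
\mathbf n=(n_1,n_2,n_3)=(m,\lfloor2m/3\rfloor,\lfloor m/3\rfloor).
\]
For $x\in\R_+^{n_1}$, $t\in\R_+^{n_2}$, $y\in\R_+^{n_3}$ consider the measure
\begin{equation}\label{gas}
\Pi(x,t,y)\,d\rho_1^{n_1}(x)\,d\rho_2^{n_2}(t)\,d\rho_3^{n_3}(y),\qquad
\Pi=\frac{\Delta(x^2)^2\Delta(t^2)^2\Delta(y^2)^2}{\prod_{a,b}(x_a^2+t_b^2)\prod_{b,c}(t_b^2+y_c^2)} .
\end{equation}

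\begin{teo}\label{T1}
The measures \eqref{rho} are positive, and \eqref{gas} has finite nonzero mass. Normalize \eqref{gas} and take independent samples for $\ep=0$ and $\ep=1$. Then the union of the two sets of $x$-particles has the same law as the set of moduli of the eigenvalues of $M_1$.
\end{teo}

Let $\mathfrak S$ be the space of triples of symmetric measures on $\R,i\R,\R$ with masses $\mathfrak m$, endowed with the weak topology. Define $\vec\nu_n\in\mathfrak S$ by distributing the three masses uniformly over the points $\pm x_a$, $\pm it_b$ and $\pm y_c$ of both samples. If $\nu^s$ denotes the average of a measure $\nu$ and its reflection, the first component of $\vec\nu_n$ has the law of $L_n^s$.

As is usual when there is no confining field (compare \cite{HK1}, \cite{ALM}), $E$ must be extended to measures with heavy tails. Formula \eqref{Eext} below does this on $\mathfrak S$. We put $E=+\infty$ when the constraint $\nu_2\le\sigma_2$ fails.

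\begin{teo}\label{T2}
The functional $E$ has compact level sets in $\mathfrak S$ and a unique minimizer $\vec\mu$. For polynomial $V$ this is the minimizer found in \cite{DKM}. The sequence $(\vec\nu_n)$ satisfies the large deviation principle with speed $n^2$ and good rate function $E-E(\vec\mu)$. That is, for closed $F\subset\mathfrak S$ and open $O\subset\mathfrak S$,
\begin{align*}
\limsup_n n^{-2}\log\mathbb P(\vec\nu_n\in F)&\le E(\vec\mu)-\inf_FE,\\
\liminf_n n^{-2}\log\mathbb P(\vec\nu_n\in O)&\ge E(\vec\mu)-\inf_OE .
\end{align*}
\end{teo}

The contraction principle, the Borel--Cantelli lemma and the symmetry of $\mathbb EL_n$ immediately give the following.

\begin{cor}\label{C}
The measures $L_n^s$ satisfy the large deviation principle with speed $n^2$ and good rate function $\min_{\nu_2,\nu_3}E(\cdot,\nu_2,\nu_3)-E(\vec\mu)$. Moreover, $L_n^s\to\mu_1$ almost surely and $\mathbb EL_n\to\mu_1$.
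\end{cor}

Thus \cite[Theorem 1.4]{DKM} remains valid in all singular cases, along all $n$, and for potentials that are merely continuous. For polynomials $V$ of degree at least four, $L_n$ converges almost surely to a deterministic measure \cite[Theorem 1.1]{Gu}. The corollary identifies that measure as $\mu_1$.

The link with spherical integrals passes through the functions
\[
\mathcal Z_n(X)=\int e^{-n\Tr(W(Y)-XY)}dY,\qquad f_n(X)=\frac1{n^2}\log\frac{\mathcal Z_n(X)}{\mathcal Z_n(0)}
\]
of a Hermitian matrix $X$. For a symmetric probability measure $\nu$ with compact support in $\R$, put
\begin{multline*}
\Psi(\nu)=\int(V-V_1)\,d\nu\\
-\inf\Bigl\{I(\nu_2)+I(\nu_3)-I(\nu,\nu_2)-I(\nu_2,\nu_3)+\int V_3\,d\nu_3\Bigr\}.
\end{multline*}
The infimum is over compactly supported symmetric $\nu_2,\nu_3$ that are admissible in \eqref{E}. Notice that $\Psi$ does not depend on $V$.

\begin{teo}\label{T3}
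{\rm (a)} Let $X_n$ be Hermitian $n\times n$ matrices with bounded operator norms whose spectral measures tend to a symmetric measure $\nu$. Then, along even $n$,
\[
\lim_nf_n(X_n)=\Psi(\nu)-\Psi(\delta_0).
\]

{\rm (b)} Let $V$ be a polynomial, and let $J$ be the rate function of a large deviation principle for $L_n$ with speed $n^2$. Then there is a compactly supported $\nu$ with bounded density such that
\[
J(\nu)\ge J(\nu^s)+I(\nu)-I(\nu^s)+1/6 .
\]
\end{teo}

The limit in (a) is the quantity that the approach of \cite{GZ}, \cite{Gu} expresses by optimizing over a path of measures. For symmetric $\nu$ it therefore reduces to an equilibrium problem for two measures.

Part (b) marks the exact scope of Theorem \ref{T2}. Since $\nu_2$ lives on $i\R$,
\[
E(\nu,\nu_2,\nu_3)-E(\nu^s,\nu_2,\nu_3)=I(\nu)-I(\nu^s).
\]
Hence the minimum of \eqref{E} over $\nu_2,\nu_3$ is not, up to a constant, a rate function for the unsymmetrized measure $L_n$. The question in \cite{DKM} thus has a positive answer on symmetric measures and a negative one on the space of all measures.

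\section{Pearcey weights}

Unless otherwise stated, $c$ and $C$ are positive constants independent of $n$. Integration by parts gives
\begin{equation}\label{ode}
D^3p-\alpha Dp=tp,\qquad D^3q-\alpha Dq=-tq .
\end{equation}
Both functions are entire and real on $\R$. By Laplace's method, $n^{-1}\log P\to V-V_1$ locally uniformly on $\R$, and $DP/P\to s$ locally uniformly on $(0,\infty)$.

The function $W(\xi)-x\xi$ exceeds its minimum by at least $\xi^4/8$ when $|\xi|\ge C(1+|x|)^{1/3}$. Therefore
\begin{equation}\label{lap}
|D^kP(x)|\le C_k(1+|x|)^{(k+1)/3}e^{n(V(x)-V_1(x))},\qquad x\in\R .
\end{equation}

\subsection{The adjoint solution}

Let $H=\{t:\Re t\ge0\}$.

\begin{lemma}\label{Lq}
The function $q$ has no zeros in $H$. In $H$ we have
\begin{equation}\label{ub}
\Re u>0,\qquad|u(t)|\le C(1+|t|)^{1/3},\qquad|w(t)|\le C(1+|t|)^{2/3},
\end{equation}
\begin{equation}\label{second}
D^2p+u\,Dp+(w-\alpha)p=0 .
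\end{equation}
Also, $u(t)\ge ct^{1/3}$ for $t\ge1$, and there is $\gamma=\gamma(n)>0$ such that
\begin{equation}\label{bdry}
\Re u(iy)=\frac{\gamma P(y)}{|q(iy)|^2},\qquad\Im w(iy)=\frac{\gamma DP(y)}{|q(iy)|^2},\qquad y\in\R .
\end{equation}
\end{lemma}

{\bf Proof.} First, $q\not\equiv0$. Otherwise all moments of $e^{n(v^4/4-\alpha v^2/2)}$ on $\Gamma$ would vanish. Expanding $e^{n\alpha v^2/2}$ in powers of $v$ we would get $\int_\Gamma e^{nv^4/4}dv=0$, whereas this integral equals $i\sqrt2\int_0^\infty e^{-nr^4/4}dr$.

Since $\Re v\ge1$ on $\Gamma$, the function $q(t+r)$ and its derivatives decay exponentially as $r\to+\infty$. By \eqref{ode}, the derivative of $2\Re(\bar qD^2q)-|Dq|^2-\alpha|q|^2$ in the direction of the real axis is $-2n\Re t\,|q|^2$. Hence, for $t\in H$,
\[
2\Re(\bar qD^2q)-|Dq|^2-\alpha|q|^2=2n\int_0^\infty\Re(t+r)\,|q(t+r)|^2dr>0 .
\]
This excludes $q(t)=0$, and it gives $|u|^2<2\Re w-\alpha$. So $|u|^2$ has a harmonic majorant. Transplanted to the unit disc, $u$ belongs to the Hardy space $H^2$, and thus $u$ is the Poisson integral of its boundary values.

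By \eqref{ode}, the expression
\[
B[f]=qD^2f-Dq\,Df+(D^2q-\alpha q)f
\]
is constant for $f=p$. It tends to zero as $t\to+\infty$, which proves \eqref{second}.

The function $q^*(t)=q(-t)$ solves the same equation as $q$. For the even function $S=qDq^*-q^*Dq$ we obtain
\[
DS=qD^2q^*-q^*D^2q,\qquad D^2S=Dq\,D^2q^*-Dq^*D^2q+\alpha S,
\]
whence $B[S]=0$. Now $S$ and $p$ are even solutions of one second order equation, which is regular at $0$. Therefore $S=2\gamma p$ with $\gamma$ real. At $t=iy$ we have $q^*=\bar q$, so that $S=2|q|^2\Re u$ and $DS=-2i|q|^2\Im w$. There also $p=P(y)$ and $Dp=-iDP(y)$. This gives \eqref{bdry}.

If $\gamma\le0$, the Poisson formula would give $\Re u\le0$ in $H$, and $|q|$ could not decay along $\R_+$. Hence $\gamma>0$ and $\Re u>0$ in $H$.

In particular, $|q|$ decreases along horizontal rays in $H$. Fix $t\in H$ and $0<\theta\le1$, and put $\kappa=(1+|t|)^{1/3}$. Let $A_j$ be the maximum of $\kappa^{-j}|D^jq|$ on the segment $[t,t+\theta/(n\kappa)]$. Then $A_0=|q(t)|$, and \eqref{ode} gives $A_3\le|\alpha|A_1+A_0$. The interpolation inequality for derivatives on a segment reads
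\[
A_j\le C(\theta^{-j}A_0+\theta^{3-j}A_3),\qquad j=1,2 .
\]
Choosing $\theta$ small, depending only on $\alpha$, we get $A_1,A_2\le CA_0$. This completes \eqref{ub}.

Finally, $w=u^2-Du$, and \eqref{ode} becomes
\begin{equation}\label{ric}
u^3-\alpha u-t=3u\,Du-D^2u .
\end{equation}
Since $\Re u>0$, Carath\'eodory's inequality gives $|u^{(k)}(t)|\le2\,k!\,u(t)$ for $t\ge1$. Thus $t\le u^3+6u^2+(|\alpha|+4)u$, and $u(t)\ge ct^{1/3}$ follows. \hfill$\Box$

\medskip

For $\Re t>0$ let $u_\infty(t)$ be the only root of $u^3-\alpha u=t$ with positive real part. Like $s$, it extends continuously to $H$.

\begin{lemma}\label{Lasy}
As $n\to\infty$, $u\to u_\infty$ locally uniformly in the interior of $H$, and
\begin{equation}\label{V3}
n^{-1}\log\Re u(iy)\to-V_3(y)
\end{equation}
uniformly on compact subsets of $[0,\infty)$. If $0<x'<x^*$, then $|u(iy)|\ge cy$ on $[0,x']$ for large $n$.
\end{lemma}

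{\bf Proof.} The first assertion follows from \eqref{ub}, Montel's theorem and \eqref{ric}. By \eqref{ub}, the functions $n^{-1}\log|q(t)/q(1)|$ are uniformly Lipschitz on compact subsets of $H$. They therefore converge to $-\Re\int_1^tu_\infty$ uniformly on such sets, including the boundary. By \eqref{bdry} there are constants $\gamma_n$ such that $n^{-1}\log\Re u(iy)-\gamma_n$ converges locally uniformly to a primitive of
\[
s(y)+2\Re\varsigma(y),\qquad\text{where }\varsigma(y)=iu_\infty(iy).
\]

The number $\varsigma$ is a root of $\varsigma^3+\alpha\varsigma=y$, and the three roots add up to zero. For $y>x^*$ two roots are not real, so $u^3-\alpha u=iy$ has a root with positive real part. That root is $u_\infty(iy)$. Hence $\varsigma$ is not real and $s+2\Re\varsigma=0$.

For $0<y<x^*$ all roots are real, and $\Re u_\infty(iy)=0$. Then $u_\infty'(iy)=-1/W''(\varsigma)$ must be positive, so $\varsigma=s_3$. In this case $s+2\varsigma=s_3-s_2=-V_3'$. Thus we may take $-V_3$ as the primitive.

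The upper bound in \eqref{ub} gives $\limsup\gamma_n\le0$. If $\gamma_n\le-\delta<0$ along a subsequence, then $\Re u\to0$ pointwise on $i\R$. The Poisson formula and \eqref{ub} would then give $u_\infty(1)=0$, which is false. This proves \eqref{V3}.

Let $y\in[0,x']$ and $\eta=n^{-3}$. Harnack's inequality gives $\Re u(iy+\eta)\ge c\eta$. From \eqref{ub}, \eqref{ric} and $Du=u^2-w$ we get $|u''|\le Cn^2$ on compact subsets of $H$. By Taylor's formula,
\[
\frac d{dy}\Im u(iy)=\Re u'(iy)\ge c-n^3\Re u(iy)-C/n .
\]
Since $V_3>0$ on $[0,x']$, the right side is at least $c/2$ for large $n$, by \eqref{V3}. It remains to note that $\Im u(0)=0$. \hfill$\Box$

\subsection{The discrete component}

We use the Lee--Yang theorem of B.~Simon and R.~B.~Griffiths \cite{SG}: if $a>0$ and $b\in\R$, then all zeros of $z\mapsto\int_\R e^{-a\xi^4-b\xi^2+z\xi}d\xi$ are purely imaginary.

Let $\sigma$ be the image of $\sigma_2$ under $z\mapsto|z|$, so that $d\sigma(t)=\frac2\pi\Re s(it)\,dt$. By the Poisson formula,
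\begin{equation}\label{poi}
s(x)=\int\frac{x\,d\sigma(t)}{x^2+t^2},\qquad x>0 .
\end{equation}

\begin{lemma}\label{Lz}
For either parity the zeros $t_k$ are simple, $h(t_k)>0$, and $\frac2n\sum_k\delta_{t_k}\to\sigma$ vaguely. For each $R$ there is $c>0$ such that the points of $\{0,t_1,t_2,\dots\}$ in $[0,R]$ are at mutual distances at least $c/n$.
\end{lemma}

{\bf Proof.} The even function $P$ has order at most $4/3$ and only imaginary zeros. Hadamard's theorem, applied in the variable $x^2$, gives
\begin{equation}\label{had}
\frac{D^{\ep+1}P(x)}{D^\ep P(x)}=\frac\ep{nx}+\frac2n\sum_k\frac x{x^2+t_k^2}
\end{equation}
for $\ep=0$. The right side has positive real part for $\Re x>0$. So the zeros of $DP$ are also imaginary, and \eqref{had} holds for $\ep=1$ as well.

By \eqref{second}, $p$ and $Dp$ have no common zero on $\R_+$. By \eqref{had}, $Dp/p$ has a negative derivative between its poles. Hence the zeros of $p$ and $Dp$ are simple and interlace. At a positive zero of $Dp$ we get $w-\alpha=-D^2p/p>0$. For $\ep=0$ the inequality $h(t_k)>0$ is clear.

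For $\ep=0$ the functions \eqref{had} converge to \eqref{poi} at every $x>0$. The continuity theorem for Stieltjes transforms gives the vague convergence, and interlacing transfers it to $\ep=1$.

Finally, by \eqref{second} and \eqref{ub}, the argument of the vector $(p,Dp)$ varies with speed at most $Cn$ on $[0,R]$. It changes by at least $\pi/2$ between a zero of $p$ and a zero of $Dp$. Together with interlacing and $Dp(0)=0$, this gives the separation. \hfill$\Box$

\subsection{The Nikishin structure}

Define two even meromorphic functions by
\[
(g_1,g_2)=\Bigl(\frac{D^2P}P,\frac{xDP}P\Bigr)\ \text{ if }\ep=0,\qquad(g_1,g_2)=\Bigl(\frac{xP}{DP},\frac{xD^2P}{DP}\Bigr)\ \text{ if }\ep=1 .
\]

\begin{proposition}\label{PN}
The measures \eqref{rho} are positive, and for $x,t>0$
\begin{equation}\label{g}
g_j(x)=g_j(0)+\int\frac{x^2\,h(t)^{j-1}\,d\rho_2(t)}{t^2(x^2+t^2)},\qquad j=1,2,
\end{equation}
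\begin{equation}\label{h}
h(t)=h(0)+\int\frac{t^2\,d\rho_3(y)}{y^2(t^2+y^2)} .
\end{equation}
Moreover,
\begin{equation}\label{mass}
\int\min(r^{-2},r^{-3})\,d\rho_j(r)\le C,\qquad j=2,3 .
\end{equation}
\end{proposition}

In the variable $x^2$, these formulas say that the weights $\rho_1,g_1\rho_1,g_2\rho_1$ form a Nikishin system, with one subtraction in each Cauchy transform. The second generator is discrete and lies on the negative half-line.

\medskip

{\bf Proof.} Positivity follows from \eqref{bdry} and Lemma \ref{Lz}.

The function $(h(t)-h(0))/t$ is continuous in $H$, real on $\R_+$, and has real part $\Im h(iy)/y$ at $iy$. If $\ep=0$ it equals $1/u$, so it has positive real part and tends to zero along $\R_+$. If $\ep=1$ it tends to zero at infinity in $H$, by \eqref{ub}. In both cases it is represented by the Schwarz integral of its real part on $i\R$, and this is \eqref{h}. In particular $h$ increases on $\R_+$.

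Formula \eqref{g} for $j=2$ is \eqref{had}. To treat $j=1$, let $\langle\cdot\rangle$ denote the mean for the probability density proportional to $e^{-n(W(\xi)-x\xi)}$. Integration by parts gives
\[
\langle\xi^3+\alpha\xi\rangle=x,\qquad\langle\xi^4+\alpha\xi^2-x\xi\rangle=1/n .
\]
Let $x\ge x_0$, where $x_0\ge1$ is large and independent of $n$. By H\"older's inequality, the second identity gives $\langle\xi^4\rangle\le Cx^{4/3}$. The first then gives $\langle\xi^4\rangle\ge cx^{4/3}$, and the second again gives $\langle\xi\rangle\ge cx^{1/3}$. Since $g_1$ is $\langle\xi^2\rangle$ or $x/\langle\xi\rangle$,
\begin{equation}\label{g1}
0<g_1(x)\le Cx^{2/3},\qquad x\ge x_0 .
\end{equation}

We have $g_1(it)=-D^2p/p$ for $\ep=0$ and $g_1(it)=-tp/Dp$ for $\ep=1$. By \eqref{second}, the residue at $t=t_k$ is $t_k/(nh(t_k))$ in both cases. The right side of \eqref{g} with $j=1$ has the same residues. It converges because $h(t_k)\ge h(t_1)>0$ and $\sum t_k^{-2}<\infty$. So the difference $d(x)$ of the two sides is an even entire function.

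For fixed $n$, the functions \eqref{had} and their reciprocals have positive real part in $\Re x>0$. They are therefore $O((1+|x|^2)/\Re x)$ there. Also
\[
|x^2+t^2|\ge ct^2|\Re x|^2/(1+|x|^2).
\]
Hence $|d(x)|\le C_n(1+|x|)^4|\Re x|^{-2}$. On the circle $|x|=R$ we have $|x^2+R^2|=2R|\Re x|$. The maximum principle applied to $(x^2+R^2)^2d(x)$ now shows that $d$ is a polynomial. By \eqref{g1} and dominated convergence, $d(x)=o(x^2)$ as $x\to+\infty$. As $d$ is even and $d(0)=0$, we conclude that $d\equiv0$.

To get \eqref{mass}, divide \eqref{g} with $j=1$ by $x^2$ and integrate over $[x_0,\infty)$, using \eqref{g1} and $g_1(0)\ge0$. Do the same with \eqref{h}, using the bounds $|h(0)|\le C$ and $h(t)\le Ct^{2/3}$, $t\ge1$, which follow from Lemma \ref{Lq}. \hfill$\Box$

\begin{lemma}\label{Lrho}
Uniformly on each compact subset of $(0,\infty)$,
\begin{equation}\label{low}
\rho_1'=e^{-nV_1+o(n)},\qquad\rho_2(\{t_k\})\ge c/n,\qquad\rho_3'\ge e^{-nV_3+o(n)} .
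\end{equation}
Furthermore,
\begin{equation}\label{up}
\int\frac{d\rho_2(t)}{\min(1,t)^4\max(1,t)^3}\le Cn^2,\qquad\int\frac{e^{nV_3(y)}\,d\rho_3(y)}{\max(1,y)^3}\le e^{o(n)} .
\end{equation}
\end{lemma}

{\bf Proof.} By \eqref{bdry}, $\frac\pi2\rho_3'(y)$ equals $\Re u(iy)$ multiplied by $y^2/|u(iy)|^2$ if $\ep=0$, and by $yDP(y)/P(y)$ if $\ep=1$. So \eqref{low} follows from Laplace's method, \eqref{ub} and Lemma \ref{Lasy}.

The first bound in \eqref{up} follows from \eqref{mass} and $t_1\ge c/n$. If $x^*=0$, the second is contained in \eqref{mass}. Otherwise take $x'<x^*$. On $[0,x']$, Lemma \ref{Lasy} gives $\rho_3'\le C\Re u\le e^{-nV_3+o(n)}$. By \eqref{mass}, the integral over $[x',\infty)$ is at most $C\exp(n\max_{[x',\infty)}V_3)$. This maximum tends to zero as $x'\to x^*$. \hfill$\Box$

\section{The energy functional}

\subsection{A decomposition into non-negative terms}

We identify $\vec\nu\in\mathfrak S$ with its image $\vec\lambda$ under $z\mapsto|z|$. The constraint becomes $\lambda_2\le\sigma$.

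Neighboring species attract each other, and their supports meet at $0$ and at $\infty$. To deal with both points at once, we separate from each kernel the term $\log\max(a,b)$. For $a,b>0$ put $\vartheta=\min(a,b)/\max(a,b)$ and
\[
k_-(a,b)=-\tfrac12\log(1-\vartheta^2),\qquad k_+(a,b)=\tfrac12\log(1+\vartheta^2).
\]
Both kernels are non-negative, and
\begin{equation}\label{split}
\begin{gathered}
-\tfrac12\log|a^2-b^2|=-\log\max(a,b)+k_-(a,b),\\
\tfrac12\log(a^2+b^2)=\log\max(a,b)+k_+(a,b),\\
-\log\max(a,b)=\int_0^\infty\bigl(\mathbf 1_{a\le r}\mathbf 1_{b\le r}-\mathbf 1_{r>1}\bigr)\frac{dr}r .
\end{gathered}
\end{equation}
For symmetric measures, the first two lines are the kernels of $I(\nu_j)$ and $-I(\nu_j,\nu_{j+1})$ with respect to $\vec\lambda$.

Introduce the positive definite form
\[
Q(a)=a_1^2+a_2^2+a_3^2-a_1a_2-a_2a_3 .
\]
Let $F_j(r)=\lambda_j([0,r])$ and $G=\mathfrak m-F$. Since $\nabla Q(\mathfrak m)=(4/3,0,0)$, we have $Q(F)-Q(\mathfrak m)=Q(G)-\frac43G_1$. Put $\Phi(x)=V_1(x)-\frac43\log^+x$. If $\vec\nu$ is admissible in \eqref{E}, then \eqref{split} and Fubini's theorem give
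\begin{equation}\label{Eext}
\begin{split}
E={}&\int_0^1Q(F)\frac{dr}r+\int_1^\infty Q(G)\frac{dr}r+\int\Phi\,d\lambda_1+\int V_3\,d\lambda_3\\
&+\sum_{j=1}^3\iint k_-\,d\lambda_j\,d\lambda_j+\sum_{j=1}^2\iint k_+\,d\lambda_j\,d\lambda_{j+1}.
\end{split}
\end{equation}
By \eqref{growth}, $\Phi\ge c\log^+x-C$. All the other integrands are non-negative.

We take \eqref{Eext} as the definition of $E$ on the compact space $\mathfrak X$ of triples of measures on $[0,\infty]$ with masses $\mathfrak m$. We set $E=+\infty$ if some $\lambda_j$ charges $0$ or $\infty$. We also set $E=+\infty$ outside the closed set
\[
\mathfrak X_\sigma=\{\vec\lambda\in\mathfrak X:\ \lambda_2|_{(0,\infty)}\le\sigma\}.
\]

For $R>1$ define $E_R$ on $\mathfrak X$ by the following changes in \eqref{Eext}. Restrict $r$ to $[1/R,R]$. Replace $\Phi$ by $\min(\Phi,R)$, and $k_\pm(a,b)$ by $\chi_R(a)\chi_R(b)\min(k_\pm(a,b),R)$. Here $\chi_R\ge0$ is continuous with compact support in $(0,\infty)$, and $\chi_R\uparrow1$.

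Each $E_R$ is continuous on $\mathfrak X$, and $E_R\uparrow E$ on $\mathfrak X_\sigma$. Indeed, a mass at $0$ or $\infty$ makes one of the first two integrals in \eqref{Eext} diverge. Thus $E$ is lower semicontinuous. Its level sets are compact and lie in $\mathfrak S$.

\subsection{Convexity and approximation}

Call $\vec\lambda\in\mathfrak X_\sigma$ \emph{smooth} if its components have bounded densities and compact supports in $(0,\infty)$. Such triples exist because $\sigma$ has infinite mass, and they have finite energy.

\begin{lemma}\label{LE}
The functional $E$ is strictly convex where it is finite. If $E(\vec\lambda)<\infty$, there are smooth $\vec\lambda^{(i)}\to\vec\lambda$ with $E(\vec\lambda^{(i)})\to E(\vec\lambda)$. If $\lambda_1$ already has bounded density and compact support in $(0,\infty)$, it can be kept fixed.
\end{lemma}

{\bf Proof.} The kernels $K_l=\vartheta^{2l}/(2l)=e^{-2l|\log a-\log b|}/(2l)$ are positive definite. We have $k_-=\sum_{l\ge1}K_l$ and $k_+=\sum_{l\ge1}(-1)^{l-1}K_l$. When $E$ is finite, the second line of \eqref{Eext} is the absolutely convergent sum over $l$ of the forms
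\[
\sum_jK_l(\lambda_j,\lambda_j)+(-1)^{l-1}\sum_jK_l(\lambda_j,\lambda_{j+1}).
\]
These forms are positive semidefinite, hence convex. The first line of \eqref{Eext} is strictly convex because $Q$ is.

Fix probability measures $\omega_j$ with bounded densities and compact supports in $(0,\infty)$, taking $\omega_2$ proportional to a restriction of $\sigma-\lambda_2$. Restrict $\lambda_j$ to $[\delta,1/\delta]$, and restore its mass by adding a multiple of $\omega_j$. The constraint holds for small $\delta$. As $\delta\to0$, every term of \eqref{Eext} converges by dominated convergence. Here we use that $Q(a)$ is comparable with $|a|^2$, and that the $k_-$-potentials of the $\omega_j$ are bounded.

Now $\lambda_2\le\sigma$ has a bounded density. Replace $\lambda_1$ and $\lambda_3$, if necessary, by their averages over dilations by $e^\theta$, $|\theta|\le\eta$. The densities become bounded. The $k_-$-energies do not increase, by convexity and dilation invariance. The remaining terms converge as $\eta\to0$. Lower semicontinuity completes the proof. \hfill$\Box$

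\medskip

It follows that $E$ has a unique minimizer $\vec\mu$, and that $E(\vec\mu)$ is the infimum over smooth triples. For polynomial $V$, smooth triples are admissible in \cite{DKM}, and the minimizer found there is symmetric. It therefore equals $\vec\mu$. This proves the first two assertions of Theorem \ref{T2}.

\section{Proof of Theorem \ref{T1}}

We need a known identity for Nikishin systems, used with two weights in \cite[Section 2.2]{HK2}. Capital letters $X,T,Y$ stand in this section for $x^2,t^2,y^2$.

\begin{lemma}\label{Ldet}
Let $l_1,\dots,l_r\in\{1,\dots,k\}$, and suppose that the integrals
\[
\phi_i(X)=\int\Bigl(-\frac XT\Bigr)^{l_i}\frac{\psi_i(T)\,d\rho(t)}{X+T}
\]
converge absolutely for $X>0$. Then the determinant of the functions $1,X,\dots,X^{k-1},\phi_1,\dots,\phi_r$ at positive points $X_1,\dots,X_{k+r}$ equals
\[
\pm\frac{\Delta(X)}{r!}\int\frac{\Delta(T)\det[\psi_i(T_b)]}{\prod_{a,b}(X_a+T_b)}\,d\rho^r(t),
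\]
with a sign depending only on $k$ and $r$.
\end{lemma}

{\bf Proof.} Take the integrals out of the determinant. The function $((-X/T)^{l_i}-1)/(X+T)$ is a polynomial in $X$ of degree less than $k$. So the factors $(-X/T)^{l_i}$ may be dropped inside the determinant. What remains is the Cauchy--Vandermonde determinant $\pm\Delta(X)\Delta(T)/\prod(X_a+T_b)$, multiplied by $\prod\psi_i(T_i)$. Symmetrize in the $T_i$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{T1}.} For a polynomial $f$ put
\[
P[f](x)=\int_\R f(\xi)e^{-n(W(\xi)-x\xi)}d\xi .
\]
Then $D^kP=P[\xi^k]$ and $xP[f]=P[W'f-f'/n]$. The map $f\mapsto W'f-f'/n$ raises the degree by three, reverses parity and preserves the leading coefficient. Consider the sequence
\begin{equation}\label{seq}
1,\ g_1,\ g_2,\ X,\ Xg_1,\ Xg_2,\ X^2,\dots
\end{equation}
Its $k$-th term, counted from $k=0$ and multiplied by $D^\ep P$, is $P[f]$ with $f$ monic of degree $2k+\ep$ and of parity $\ep$. Hence $\det[D^{2k+\ep}P(x_a)]_{0\le k<m,\,1\le a\le m}$ equals $\prod D^\ep P(x_a)$ times the determinant of the first $m$ terms of \eqref{seq}.

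Exactly $m-n_2$ of these terms are powers of $X$. Whenever $X^lg_j$ occurs among them, so does $X^l$. By \eqref{g},
\[
X^lg_j=g_j(0)X^l+(-1)^{l+1}\int\Bigl(-\frac XT\Bigr)^{l+1}\frac{T^lh^{j-1}\,d\rho_2}{X+T}.
\]
So Lemma \ref{Ldet} applies, with the $\psi_i$ equal to the first $n_2$ terms of $1,h,T,Th,\dots$. Among these, $n_3$ contain $h$. By \eqref{h} the lemma applies to their determinant too, now with $\psi_i=Y^{i-1}$. We arrive at
\begin{equation}\label{key}
\Delta(x^2)\det\bigl[D^{2k+\ep}P(x_a)\bigr]=\frac{\pm1}{n_2!\,n_3!}\prod_aD^\ep P(x_a)\int\Pi(x,t,y)\,d\rho_2^{n_2}(t)\,d\rho_3^{n_3}(y),
\end{equation}
with a sign independent of $x$.

The last step is the even--odd factorization familiar from unitary ensembles with an even weight, see \cite{Fo}. Let $\varphi$ be a bounded Borel function on $\R_+$. By \eqref{dens} and Andr\'eief's identity, $\mathbb E\prod\varphi(|x_i|)$ is a constant multiple of
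\[
\det\Bigl[\int_\R x^jD^kP(x)\,\varphi(|x|)\,e^{-nV(x)}dx\Bigr]_{j,k=0}^{n-1}.
\]
The integrals converge absolutely, by \eqref{growth} and \eqref{lap}. Entries with $j+k$ odd vanish, so the determinant is the product of two blocks, one for each parity.

Apply Andr\'eief's identity to the block of parity $\ep$, and then \eqref{key}. The block becomes a nonzero constant times the integral of $\prod\varphi(x_a)$ against \eqref{gas}. Taking $\varphi=1$ shows that \eqref{gas} has finite mass, and this mass is obviously positive. Thus $\mathbb E\prod\varphi(|x_i|)$ is the product of the corresponding expectations for the two gases. These expectations determine the law of a point process. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}

We follow the general scheme of \cite{BAG} and \cite{HK2}, with \eqref{split} in place of the stereographic projection used in \cite{HK2}.

Fix $\ep$. Let $\vec\lambda^n\in\mathfrak X$ be the triple of empirical measures of $x,t,y$, normalized to the masses $\mathfrak m$. Let $\mathcal P_n$ be the image of the unnormalized measure \eqref{gas} under this map. We show that for every $\vec\lambda\in\mathfrak X$
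\begin{equation}\label{loc}
\inf_U\limsup_n\frac2{n^2}\log\mathcal P_n(U)\le-E(\vec\lambda)\le\inf_U\liminf_n\frac2{n^2}\log\mathcal P_n(U),
\end{equation}
where $U$ runs over the open neighborhoods of $\vec\lambda$.

\medskip

{\bf Upper bound.} Configurations of positive weight have distinct $t$-particles. By Lemma \ref{Lz}, all limit points of the corresponding $\vec\lambda^n$ lie in $\mathfrak X_\sigma$. So we may assume $\vec\lambda\in\mathfrak X_\sigma$.

Let $N_j(r)$ be the number of particles of species $j$ in $(0,r]$, and let $N'=\mathbf n-N$. Let $\mathcal K$ be the sum of $k_-$ over ordered pairs of distinct particles of one species, plus the sum of $k_+$ over all $(x,t)$ and $(t,y)$ pairs. Put $b=\nabla Q(\mathbf n)$. Considering $m$ modulo $3$, we find
\[
2b_1=4n/3+O(1),\qquad b_2,b_3\in\{0,-1\}.
\]
From \eqref{split} we obtain the identity
\begin{multline}\label{exact}
-\tfrac12\log\Pi=\mathcal K+\int_0^1\Bigl(Q(N)-\sum_jN_j\Bigr)\frac{dr}r\\
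+\int_1^\infty\Bigl(Q(N')+\sum_j(1-b_j)N_j'\Bigr)\frac{dr}r .
\end{multline}

The linear terms decide integrability at $0$ and $\infty$. They are controlled because the counts are integers. For $a\in\mathbb Z_+^3$,
\begin{equation}\label{int}
A(a):=Q(a)-a_1+a_2-a_3\ge0,\qquad A'(a):=Q(a)-\tfrac12(a_2+a_3)\ge0 .
\end{equation}
Indeed,
\[
A(a)=a_1(a_1-1-a_2)+a_3(a_3-1-a_2)+a_2^2+a_2 .
\]
This is non-negative if $a_2=0$, and it is at least $(a_2^2-1)/2$ in general. For the second inequality,
\[
2Q(a)=a_1^2+(a_1-a_2)^2+(a_2-a_3)^2+a_3^2\ge a_1+|a_1-a_2|+|a_2-a_3|+a_3,
\]
and the right side is at least $2\max(a_2,a_3)$.

Since $b_2,b_3\le0$, identity \eqref{exact} gives
\begin{multline*}
\Pi\le\exp\Bigl(-2\mathcal K-2\int_0^1A(N)\frac{dr}r-2\int_1^\infty A'(N')\frac{dr}r\Bigr)\\
\times\prod\max(1,x_a)^{2b_1-2}\prod\frac1{\min(1,t_b)^4\max(1,t_b)^3}\prod\frac1{\max(1,y_c)^3}.
\end{multline*}
By \eqref{int} we may discard the parts of the integrals outside $[1/R,R]$, and we may truncate the kernels in $\mathcal K$ as in $E_R$. After that, the linear terms and the diagonal terms contribute $O(n)$, with a constant depending on $R$. Since $n_j=\mathfrak m_jn/2+O(1)$, the measure \eqref{gas} is at most
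\begin{equation}\label{dom}
\exp\bigl(-\tfrac{n^2}2E_R(\vec\lambda^n)+O(n)\bigr)\,d\widehat\rho_1^{\,n_1}\,d\widehat\rho_2^{\,n_2}\,d\widehat\rho_3^{\,n_3}.
\end{equation}
Here $\widehat\rho_2$ and $\widehat\rho_3$ are the measures whose total masses are estimated in \eqref{up}, and, by \eqref{lap},
\[
d\widehat\rho_1=e^{n\min(\Phi,R)}\max(1,x)^{2b_1-2}d\rho_1\le C(1+x)^Ce^{-n(\Phi-R)_+}dx .
\]
By \eqref{growth} the mass of $\widehat\rho_1$ is bounded for large $n$. So the product measure in \eqref{dom} has mass at most $e^{o(n^2)}$, and
\[
\limsup_n\frac2{n^2}\log\mathcal P_n(U)\le-\inf_UE_R .
\]
Shrink $U$ to $\vec\lambda$, and then let $R\to\infty$. This is the first inequality in \eqref{loc}.

\medskip

{\bf Lower bound.} By Lemma \ref{LE} we may assume that $\vec\lambda$ is smooth. The quantiles of $\lambda_1$ and $\lambda_3$ provide $n_1$ and $n_3$ points at mutual distances at least $c/n$. Let each $x$- and $y$-particle vary within $c/(4n)$ of its quantile.

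Next choose $n_2$ distinct zeros $t_k$, in a fixed compact subset of $(0,\infty)$, whose normalized counting measures tend to $\lambda_2$. This is possible by Lemma \ref{Lz} and $\lambda_2\le\sigma$. Take a partition of the support whose mesh tends to zero slowly. In each cell $\Lambda$ select $\lfloor n\lambda_2(\Lambda)/2\rfloor$ zeros, or all of them if there are fewer. Then correct the total by $o(n)$ points, using a fixed interval of $\sigma$-measure greater than $2/3$. The chosen zeros are at mutual distances at least $c/n$, again by Lemma \ref{Lz}.

Uniformly over these configurations, $\vec\lambda^n\to\vec\lambda$. By the separation, pairs of one species at distance less than $\eta$ contribute $O(n^2\eta\log(1/\eta))$ to $\log\Pi$. The kernels are continuous on the remaining pairs. Consequently $-2n^{-2}\log\Pi$ tends uniformly to
\[
\sum_jI(\nu_j)-\sum_jI(\nu_j,\nu_{j+1}).
\]
By \eqref{low}, the product measure of this set of configurations is at least
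\[
\exp\Bigl(-\frac{n^2}2\Bigl(\int V_1\,d\lambda_1+\int V_3\,d\lambda_3\Bigr)+o(n^2)\Bigr).
\]
This proves the second inequality in \eqref{loc}.

\medskip

{\bf Conclusion.} Since $\mathfrak X$ is compact, \eqref{loc} implies
\begin{equation}\label{free}
2n^{-2}\log\mathcal P_n(\mathfrak X)\to-E(\vec\mu).
\end{equation}
It also implies the large deviation principle for each normalized gas, with speed $n^2$ and rate $(E-E(\vec\mu))/2$, see \cite[Theorem 4.1.11]{DZ}.

The two gases are independent, and $\vec\nu_n$ differs from the average of their empirical triples by $O(1/n)$ in total variation. By the contraction principle, $\vec\nu_n$ has the rate function
\[
\inf\bigl\{\tfrac12E(\vec\lambda')+\tfrac12E(\vec\lambda''):\ \vec\lambda'+\vec\lambda''=2\vec\lambda\bigr\}-E(\vec\mu).
\]
By convexity this equals $E(\vec\lambda)-E(\vec\mu)$. Finally, the level sets lie in $\mathfrak S$, whose weak topology is the one induced by $\mathfrak X$. So the principle holds in $\mathfrak S$, by \cite[Lemma 4.1.5]{DZ}. \hfill$\Box$

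\section{Proof of Theorem \ref{T3}}

Let $\|X\|=(n^{-1}\Tr|X|^{4/3})^{3/4}$. The function $f_n$ is convex, even and unitarily invariant, and $f_n(0)=0$. By Young's inequality,
\[
\Tr XY\le\tfrac18\Tr Y^4+C\Tr|X|^{4/3}.
\]
The one-matrix partition functions for $W-\xi^4/8$ and $W$ differ by a factor $e^{O(n^2)}$. Hence $0\le f_n(X)\le C(1+\|X\|^{4/3})$. By convexity, $f_n$ is Lipschitz on each ball of the norm $\|\cdot\|$, with a constant independent of $n$. From now on $n=2m$.

\medskip

{\bf Proof of (a).} Suppose first that the image $\lambda_1$ of $\nu$ has bounded density and compact support in $(0,\infty)$. Let $x_1,\dots,x_m$ be its quantiles, and let $X=\diag(x,-x)$.

Up to a factor depending only on $n$, $\mathcal Z_n(X)$ is the determinant in \eqref{dens}, evaluated at the eigenvalues of $X$ and divided by their Vandermonde determinant. By parity, the numerator is $\pm2^m$ times the product of the two determinants in \eqref{key}. The denominator is $\pm2^m\Delta(x^2)^2\prod x_a$. Therefore
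\[
\mathcal Z_n(X)=C_n\prod_{\ep=0,1}\Bigl(\frac{\prod_ax_a^{-\ep}D^\ep P(x_a)}{\Delta(x^2)^2}\int\Pi\,d\rho_2^{n_2}\,d\rho_3^{n_3}\Bigr).
\]

Both bounds of Section 6 apply with the $x$-particles frozen. Indeed, \eqref{dom} is pointwise in $x$, and the lower bound holds for every separated choice of $x$. They give
\[
\frac2{n^2}\log\Bigl(\prod_a\rho_1'(x_a)\int\Pi\,d\rho_2^{n_2}\,d\rho_3^{n_3}\Bigr)\to-\min_{\lambda_2,\lambda_3}E(\lambda_1,\lambda_2,\lambda_3).
\]
By Lemma \ref{LE}, this limit equals $\Psi(\nu)-I(\nu)-\int V\,d\nu$. Also $n^{-2}\log\Delta(x^2)^4\to-I(\nu)$. Hence $f_n(X)+c_n\to\Psi(\nu)$, where the constants $c_n$ do not depend on $\nu$.

For $\lambda_2\le\sigma$, formula \eqref{poi} shows that the derivative of $\frac12\int\log(x^2+t^2)\,d\lambda_2(t)$ lies between $0$ and $s(x)$ for $x>0$. So $\Psi$ is weakly continuous on symmetric measures supported in a fixed compact set. Together with the Lipschitz property of $f_n$, this extends the relation $f_n(X_n)+c_n\to\Psi(\nu)$ to all sequences in (a). Taking $X_n=0$ gives $c_n\to\Psi(\delta_0)$. \hfill$\Box$

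\medskip

{\bf Proof of (b).} Let $\mathbf 1$ be the identity matrix, and let $\Sigma$ be diagonal with $m$ entries $1$ and $m$ entries $-1$. We first compare $f_n(x\Sigma)$ with $f_n(x\mathbf 1)$ for large $x$. Put $s=s(x)$ and
\[
\Omega_n=s^{-n^2}e^{-n^2(W(s)-xs)}\int e^{-n\Tr Y^2/2}dY .
\]

In $\mathcal Z_n(x\Sigma)$ substitute $Y=s\Sigma+B$. Let $B_d$ and $B_o$ be the block diagonal and off-diagonal parts of $B$; each has real dimension $n^2/2$. Then $\Tr(W(Y)-x\Sigma Y)$ equals
\[
n(W(s)-xs)+\tfrac{3s^2+\alpha}2\Tr B_d^2+\tfrac{s^2+\alpha}2\Tr B_o^2+s\Tr\Sigma B^3+\tfrac14\Tr B^4 .
\]
Under the Gaussian law given by the quadratic terms, the cubic term has mean zero and the quartic term has mean $O(ns^{-4})$. By Jensen's inequality,
\[
n^{-2}\log(\mathcal Z_n(x\Sigma)/\Omega_n)\ge-\tfrac14\log3-O(s^{-2}).
\]

In $\mathcal Z_n(x\mathbf 1)$ substitute $Y=s\mathbf 1+B/s$. This gives a one-matrix model with potential
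\[
U_s(\xi)=\tfrac14\xi^2\bigl((2+\xi/s^2)^2+2+2\alpha/s^2\bigr).
\]
Its free energy is determined by $\min_\mu(I(\mu)+\int U_s\,d\mu)$, see \cite{BAG}. As $s\to\infty$ we have $U_s\ge\xi^2/4$ and $U_s\to3\xi^2/2$ locally uniformly, so these minima converge to the Gaussian one. Hence $\lim_nn^{-2}\log(\mathcal Z_n(x\mathbf 1)/\Omega_n)$ tends to $-\frac12\log3$. Since $\frac14\log3>\frac15$, we can fix $x$ such that
\begin{equation}\label{gap}
f_n(x\Sigma)-f_n(x\mathbf 1)\ge1/5\qquad\text{for all large even }n .
\end{equation}

Let $\nu$ be uniform on $[x,x+\eta]$, $\eta<1$, and let $\mathcal B_\delta(\cdot)$ denote open balls for a metric of weak convergence. The density \eqref{dens} is proportional to
\[
\Delta^2\exp\Bigl(-n\sum V(x_i)+n^2f_n(X)\Bigr),\qquad X=\diag(x_1,\dots,x_n).
\]
By Theorem \ref{T1} and \eqref{free}, applied to $V$ and to $V-c\xi^2$ with $c$ small, we have $\mathbb E\exp(cn\sum x_i^2)\le e^{Cn^2}$. So the event $\int\xi^2dL_n>K$ has probability at most $e^{-(cK-C)n^2}$.

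Off this event, $L_n\in\mathcal B_\delta(\nu)$ implies $\|X-x\mathbf 1\|\le2\eta$ once $\delta$ is small. To bound $\mathbb P(L_n\in\mathcal B_\delta(\nu^s))$ from below, use configurations near the quantiles of $\nu^s$. For them $\|X-x\Sigma\|\le2\eta$, after a permutation.

We now apply the upper and lower estimates of \cite{BAG} to the factor $\Delta^2e^{-n\sum V(x_i)}$, and \eqref{gap} and the Lipschitz property to $f_n$. Since $\int V\,d\nu=\int V\,d\nu^s$, we obtain for large even $n$
\begin{multline*}
\mathbb P(L_n\in\mathcal B_\delta(\nu))\le e^{-(cK-C)n^2}\\
+\mathbb P(L_n\in\mathcal B_\delta(\nu^s))\exp\bigl(-n^2(I(\nu)-I(\nu^s)+\tfrac15-C\eta-o_\delta(1))\bigr).
\end{multline*}
The constant multiplying $\eta$ does not depend on $\eta$, $\delta$ or $K$. Let $n\to\infty$, then $\delta\to0$, then $K\to\infty$. The result is
\[
J(\nu)\ge J(\nu^s)+I(\nu)-I(\nu^s)+\tfrac15-C\eta,
\]
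and it suffices to take $\eta$ small. \hfill$\Box$

\begin{rem}
The evenness of $V$ enters through the factorization in Section 5, and the degree of $W$ through the third order equations \eqref{ode}. We make no claim about non-even $V$ or about $W$ of higher degree.
\end{rem}

\end{document}
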